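\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Loc{\mathbf{Loc}}
\newcommand\SC{\mathbf{SComp}_\omega}
\newcommand\KHaus{\mathbf{KHaus}}
\newcommand\Reg{\mathbf{Reg}}
\newcommand\cA{\mathbf A}
\newcommand\cC{\mathbf C}
\newcommand\Si{\mathbb S}
\newcommand\creal{\overline{\mathbb R}_+}
\newcommand\Open{\mathcal O}
\newcommand\Lf{\mathcal L}
\newcommand\Q{\mathcal Q}
\newcommand\Ho{\mathcal H}
\newcommand\Pl{\mathcal P}
\newcommand\Val{\mathbf V}
\newcommand\Prev[1]{\mathbb P^\bullet_{\mathtt{#1}}}
\newcommand\Pinf{\mathbb P^\bullet_{\mathtt{DP}\infty}}
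\newcommand\ev{\mathrm{ev}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator\pt{pt}

\title{Distributing Retractions from Test Objects, and Weak Distributive Laws of Powerlocales over Valuations on All Locales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goubault-Larrecq showed that weak distributive laws correspond to distributing retractions, which are retractions of $ST$ onto a monad $U$ subject to six axioms. We strengthen this correspondence. Exactly four of the axioms are needed, and the retraction need only be given on test objects that determine $ST$ and $U$. On locales, we characterize the locally continuous functors determined by the finite powers of Sierpi\'nski space. It follows that the Smyth, Hoare and Plotkin monads weakly distribute over continuous valuations on \emph{all} locales, with previsions and forks as combined monads. Counting the variants with the empty set, there are eighteen pairs of monads; fourteen have exactly one weak distributive law, and four have none. Returning to spaces, we extend the law of the non-empty Vietoris monad over probability valuations from compact Hausdorff spaces to all regular Hausdorff spaces, and prove it unique on both categories. We also confirm that the Vietoris monad with the empty set has no weak distributive law over the Radon monad.
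\end{abstract}

\section{Introduction}

A distributive law in the sense of \citet{Beck} turns the composite $ST$ of two monads into a monad. The usual monads of non-deterministic and of probabilistic choice do not have one. The weak distributive laws of \citet{Bohm} and \citet{Garner} give up one unit axiom, and produce a monad $U$ on a retract of $ST$. \citet{GP} found such a law for the two kinds of choice on sets.

\citet{GL25} proved that presenting $U$ in this way is the same as giving a retraction of $ST$ onto $U$ that satisfies six axioms. He applied this to three hyperspace monads $S$, with $T$ a monad of continuous valuations, simplifying the direct constructions of \citep{GL24}. Only the Smyth case is unconditional. The Hoare case requires so-called $\mathtt{AP}_\bullet$-friendly spaces, an assumption still present in \citep{GL26}, and the Plotkin case is proved on stably compact spaces. On compact Hausdorff spaces, \citet{Aristote} showed that the Vietoris monad has a monotone weak distributive law over the Radon monad if the empty set is excluded, and has none if it is included. \citet[Section~5]{GL25} suggests that, in the second case, there may be no law at all.

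Our first aim is to improve the correspondence itself. In Section~\ref{sec:retr} we show that two of the six axioms follow from the others, that each of the remaining four is indispensable, and that it is enough to give the retraction on test objects that determine $ST$ and $U$ (Theorem~\ref{thm:main}). In Section~\ref{sec:cubes} we show that a locally continuous endofunctor on locales is determined by the finite powers of Sierpi\'nski space if and only if it preserves coreflexive equalizers.

Our second aim is to remove the restrictions on objects in the applications. This is possible on the category $\Loc$ of locales. Write $\Q$, $\Ho$, $\Pl$ for the non-empty Smyth, Hoare and Plotkin (or upper, lower and Vietoris) powerlocale monads, and add a subscript $0$ when the empty set is allowed. Write $\Val$, $\Val_{\leq1}$, $\Val_1$ for the monads of all, subprobability and probability valuations. Sections~\ref{sec:exist} and~\ref{sec:unique} establish the following table, which gives the \emph{number} of weak distributive laws on $\Loc$.
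\begin{center}
\begin{tabular}{c|ccc|l}
 & $\Val$ & $\Val_{\leq1}$ & $\Val_1$ & combined monad\\ \hline
$\Q$ & 1&1&1& superlinear previsions\\
$\Ho$ & 1&1&1& sublinear previsions\\
$\Pl$ & 1&1&1& forks\\
$\Q_0$ & 1&1&1& superlinear previsions and the constant $\infty$\\
$\Ho_0$ & 1&1&0& sublinear previsions\\
$\Pl_0$ & 0&0&0&
\end{tabular}
\end{center}
The convex analysis is done on test objects only, and we take it from \citep{GL25}. The table is about locales: we do not claim that the Hoare and Plotkin laws restrict to all topological spaces. Section~\ref{sec:spaces} gives a criterion for restricting them, applies it to regular spaces, and settles the question about the Radon monad. We use classical logic and the axiom of choice throughout.

\section{Distributing retractions}\label{sec:retr}

We keep the notation of \citep{GL25}. In a strict 2-category, juxtaposition is horizontal composition and $\circ$ is vertical composition. Let $S$, $T$, $U$ be monads on a 0-cell $\cC$. A \emph{weak distributive law} of $S$ over $T$ is a 2-cell $\lambda\colon TS\to ST$ such that
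\begin{align}
\lambda\circ T\eta^S&=\eta^ST,\tag{W1}\\
\lambda\circ T\mu^S&=\mu^ST\circ S\lambda\circ\lambda S,\tag{W2}\\
\lambda\circ\mu^TS&=S\mu^T\circ\lambda T\circ T\lambda.\tag{W3}
\end{align}
A \emph{retraction} of $ST$ onto $U$ is a pair $r\colon ST\to U$, $s\colon U\to ST$ with $r\circ s=\id$. We call $(\lambda,r,s)$ a \emph{presentation} of $U$ if $\lambda$ is a weak distributive law, $(r,s)$ is a retraction, and they exhibit $U$ as the combined monad:
\[
s\circ r=S\mu^T\circ\lambda T\circ\eta^TST,\qquad
\eta^U=r\circ\eta^S\eta^T,\qquad
\mu^U=r\circ\mu^S\mu^T\circ S\lambda T\circ ss.
\]
For any retraction, let $i=r\circ S\eta^T$, $j=r\circ\eta^ST$, $e=s\circ r$, and
\[
k=\mu^ST\circ S(s\circ\mu^U\circ jU)\colon STU\to ST.
\]
The retraction is \emph{distributing} if the following hold.
\begin{align*}
\text{(A1)}\quad&r\circ\eta^S\eta^T=\eta^U&\text{(A4)}\quad&e\circ\eta^ST=\eta^ST\\
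\text{(A2)}\quad&r\circ\mu^ST=\mu^U\circ ir&\text{(A5)}\quad&e\circ S\mu^T=S\mu^T\circ eT\\
\text{(A3)}\quad&r\circ S\mu^T=\mu^U\circ rj&\text{(A6)}\quad&e\circ k=k\circ eU
\end{align*}

\begin{theorem}[{\citealp[Section~2]{GL25}}]\label{thm:GL}
The map $(\lambda,r,s)\mapsto(r,s)$ is a bijection from the presentations of $U$ to the distributing retractions of $ST$ onto $U$. Its inverse is given by $\lambda=s\circ\mu^U\circ ji$.
\end{theorem}

\subsection{Exactly four axioms are needed}

\begin{proposition}\label{prop:four}
A subset of the six axioms implies all of them, in every 2-category, if and only if it contains (A2), (A3), (A4) and (A6).
\end{proposition}
\begin{proof}
Assume these four. Let $u=r\circ\eta^S\eta^T=i\circ\eta^S$. Composing (A2) on the right with $\eta^SST\circ s$ gives $\id=\mu^U\circ uU$. Hence
$\eta^U=\mu^U\circ uU\circ\eta^U=\mu^U\circ U\eta^U\circ u=u$, which is (A1).

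Composing (A3) on the right with $\eta^STT$ gives $j\circ\mu^T=\mu^U\circ jj$, and (A4) says that $s\circ j=\eta^ST$. Therefore
\[
k\circ STj=\mu^ST\circ S(s\circ\mu^U\circ jj)=\mu^ST\circ S(\eta^ST\circ\mu^T)=S\mu^T.
\]
Using (A6) and the interchange law,
\[
e\circ S\mu^T=e\circ k\circ STj=k\circ eU\circ STj=k\circ STj\circ eT=S\mu^T\circ eT,
\]
which is (A5).

For the converse, we make each of the four axioms fail while the other five hold. We identify a monoid $M$ with the monad $M\times{-}$ on sets, and functions between monoids with natural transformations. Let $B$ be the multiplicative monoid $\{1,0\}$.
\begin{itemize}
\item Take $S=\mathbb Z/2$, $T$ trivial, $U=B$, and let $r$ be the bijection that preserves the unit. Then $e=\id$, and only (A2) fails.
\item Exchange $S$ and $T$ in this example. Then only (A3) fails.
\end{itemize}
When $T$ is trivial and $r$ is a homomorphism, (A1)--(A3) and (A5) hold, (A4) says that $e$ fixes the unit, and (A6) reads $e(x\cdot s(u))=e(x)\cdot s(u)$.
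\begin{itemize}
\item Take $S=B$, $U$ trivial, and let $s$ have value $0$. Only (A4) fails.
\item Let $r\colon\mathbb Z/4\to\mathbb Z/2$ be the quotient map, with $s(0)=0$ and $s(1)=1$. Only (A6) fails, as one sees at $x=u=1$.\qedhere
\end{itemize}
\end{proof}

The next lemma will help with the empty set. It is a variant of the equivalent axioms at the end of \citep[Section~2]{GL25}. Starting from two monad morphisms is the point of view that \citet{BGT} take for a different kind of weak law.

\begin{lemma}\label{lem:ijs}
Let $i\colon S\to U$ and $j\colon T\to U$ be monad morphisms, and let $s$ be a section of $r=\mu^U\circ ij$. Then $(r,s)$ is distributing if and only if $s\circ j=\eta^ST$ and $k\circ sU$ factors through $s$.
\end{lemma}
\begin{proof}
The unit laws give $r\circ S\eta^T=i$ and $r\circ\eta^ST=j$, so the notation is consistent and (A4) means $s\circ j=\eta^ST$. Associativity of $\mu^U$ gives (A2) and (A3). By (A2),
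\[
r\circ k=\mu^U\circ i(\mu^U\circ jU)=\mu^U\circ\mu^UU\circ ijU=\mu^U\circ rU,
\]
so $e\circ k=e\circ k\circ eU$. Since $rU$ is a split epimorphism, (A6) is then equivalent to $e\circ k\circ sU=k\circ sU$. We conclude by Proposition~\ref{prop:four}.
\end{proof}

\subsection{A retraction on test objects suffices}

A 1-cell $J\colon\cA\to\cC$ is \emph{fully faithful} if every 2-cell $JG\to JF$ is $J\alpha$ for a unique $\alpha\colon G\to F$. A monad $S$ on $\cC$ \emph{restricts} to a monad $S'$ on $\cA$ if $SJ=JS'$, $\eta^SJ=J\eta^{S'}$ and $\mu^SJ=J\mu^{S'}$. We say that $F\colon\cC\to\cC$ is \emph{determined by} $J$ if, for every $G\colon\cC\to\cC$, every 2-cell $GJ\to FJ$ is $\alpha J$ for a unique $\alpha\colon G\to F$. In other words, $F$ is the right Kan extension of $FJ$ along $J$.

\begin{theorem}\label{thm:main}
Let $J\colon\cA\to\cC$ be fully faithful, and let $S$, $T$, $U$ be monads on $\cC$ that restrict to $S'$, $T'$, $U'$. Assume that $ST$ and $U$ are determined by $J$. Restriction is a bijection between:
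\begin{enumerate}
\item the presentations $(\lambda,r,s)$ of $U$ on $\cC$;
\item the retractions of $S'T'$ onto $U'$ that satisfy (A2), (A3), (A4) and (A6).
\end{enumerate}
The statement becomes false if any of the four axioms is omitted.
\end{theorem}
\begin{proof}
For a word $W$ in $S,T,U$, let $W'$ be the same word in $S',T',U'$. Each 2-cell $\alpha\colon W_1\to W_2$ has a restriction $\alpha'\colon W_1'\to W_2'$, defined by $J\alpha'=\alpha J$. Restriction preserves both compositions, the units and the multiplications. By assumption, it is bijective when $W_2$ is $ST$ or $U$.

Hence a pair $(r',s')$ extends to a unique pair $(r,s)$. The equation $r\circ s=\id$ and the four axioms all compare 2-cells with codomain $ST$ or $U$, so each holds for $(r,s)$ if and only if it holds for $(r',s')$. Proposition~\ref{prop:four} and Theorem~\ref{thm:GL} now give the bijection. The last claim follows from Proposition~\ref{prop:four}, with $J$ an identity.
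\end{proof}

When $J$ is an identity, the assumptions are vacuous and we obtain Theorem~\ref{thm:GL} with four axioms. In general, the gain is that $s$ does not have to be constructed outside $\cA$.

\section{Locales and cubes}\label{sec:cubes}

Our reference for locales is \citep{Stone}. A locale $X$ has a frame of opens $\Open X$, and a map $f\colon X\to Y$ is a frame homomorphism $f^*\colon\Open Y\to\Open X$. We identify sober spaces with spatial locales. Maps are ordered by the pointwise ordering on the $f^*$. Each $\Loc(X,Y)$ is a dcpo, with directed suprema computed pointwise, and composition is Scott-continuous. A functor is \emph{locally continuous} if it is Scott-continuous on these dcpos. We will use Theorem~\ref{thm:main} in the 2-category of dcpo-enriched categories, locally continuous functors and natural transformations.

Let $\Si$ be Sierpi\'nski space. The frame $\Open(\Si^I)$ is free on $I$. A \emph{cube} is a locale $\Si^K$ with $K$ finite. A \emph{coreflexive equalizer} is the equalizer of two maps that have a common retraction. Frames are monadic over sets, so every locale $X$ is a coreflexive equalizer
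\begin{equation}\label{eq:res}
X\xrightarrow{\ m\ }\Si^I\rightrightarrows\Si^{I'}.
\end{equation}
For every equalizer $m$, the homomorphism $m^*$ is surjective. Hence composition with $m$ reflects the ordering, and maps into powers of $\Si$ extend along $m$.

\begin{definition}
An endofunctor of $\Loc$ is \emph{cubical} if it is locally continuous and preserves coreflexive equalizers.
\end{definition}

Cubical functors are closed under composition. They are also closed under small products and equalizers, since limits commute with limits and limit projections jointly reflect the ordering.

\subsection{Natural transformations extend from cubes}

The first step of the next proof is in the style of the limit-colimit coincidence of \citet{SP}.

\begin{proposition}\label{prop:ext}
Let $F$ be cubical, $G$ be a locally continuous endofunctor of $\Loc$, and $\cA$ be a full subcategory containing the cubes. Every natural transformation $\alpha\colon G|_\cA\to F|_\cA$ extends uniquely to a natural transformation $G\to F$.
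\end{proposition}
\begin{proof}
For a set $I$ and a finite $K\subseteq I$, let $p_K\colon\Si^I\to\Si^K$ be the projection and $z_K\colon\Si^K\to\Si^I$ be extension by $0$. The maps $z_Kp_K$ increase with $K$, and their supremum is the identity. Write $\alpha_K$ for the component at $\Si^K$.

\emph{Uniqueness.} For $m$ as in \eqref{eq:res}, the map $Fm=\sup_KFz_K\circ F(p_Km)$ is monic. So the maps $F(p_Km)$ are jointly monic. Naturality forces
$F(p_Km)\circ\alpha_X=\alpha_K\circ G(p_Km)$.
Thus a natural transformation on any full subcategory containing the cubes is determined by its components at cubes. In particular, it is enough to prove existence when $\cA$ consists of the cubes.

\emph{Powers of $\Si$.} Let $\alpha_I=\sup_KFz_K\circ\alpha_K\circ Gp_K$. This family is directed. Indeed, if $K\subseteq K'$ and $d\leq\id$ is the endomap of $\Si^{K'}$ that sets the coordinates outside $K$ to $0$, then the $K$th term equals $Fz_{K'}\circ\alpha_{K'}\circ Gd\circ Gp_{K'}$, by naturality on cubes. For finite $I$ we recover the given component. For $f\colon\Si^I\to\Si^{I'}$, with $L$ ranging over the finite subsets of $I'$,
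\begin{align*}
Ff\circ\alpha_I
&=\sup_{K,L}Fz_L\circ F(p_Lfz_K)\circ\alpha_K\circ Gp_K&&\text{by local continuity of $F$}\\
&=\sup_{K,L}Fz_L\circ\alpha_L\circ G(p_Lfz_Kp_K)&&\text{by naturality on cubes}\\
&=\alpha_{I'}\circ Gf&&\text{by local continuity of $G$.}
\end{align*}

\emph{Arbitrary locales.} Choose \eqref{eq:res} for each $X$. By the previous step, $\alpha_I\circ Gm$ equalizes the images under $F$ of the two parallel maps. Hence there is a unique $\alpha_X$ with $Fm\circ\alpha_X=\alpha_I\circ Gm$. If $X$ is a cube, the given component satisfies this equation. Let $f\colon X\to Y$, and let $n\colon Y\to\Si^{I''}$ be the equalizer chosen for $Y$. Extend $nf$ along $m$ to a map $g$. Then
\[
Fn\circ Ff\circ\alpha_X=Fg\circ\alpha_I\circ Gm=\alpha_{I''}\circ Gn\circ Gf=Fn\circ\alpha_Y\circ Gf.
\]
Since $Fn$ is monic, $\alpha$ is natural.
\end{proof}

Combining this with Theorem~\ref{thm:main}, we obtain the form that we will use.

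\begin{corollary}\label{cor:transfer}
Let $S$, $T$, $U$ be cubical monads, and let $\cA$ be a full subcategory of $\Loc$ that contains the cubes and is closed under $S$, $T$ and $U$. Every retraction of $ST$ onto $U$ on $\cA$ satisfying (A2), (A3), (A4) and (A6) comes from a unique presentation of $U$ on $\Loc$.
\end{corollary}

\subsection{Building cubical functors}

The following is a form of the double coverage theorem of \citet{VT}. We include a direct proof.

\begin{lemma}\label{lem:coeq}
Let $u,v\colon B\to A$ be frame homomorphisms with a common section $w$. Their coequalizer $q\colon A\to C$ in frames is also their coequalizer in dcpos.
\end{lemma}
\begin{proof}
Let $\varphi$ be a Scott-continuous map from $A$ to a dcpo, with $\varphi u=\varphi v$. Define $a\sim a'$ to mean that
\[
\varphi((a\wedge b)\vee c)=\varphi((a'\wedge b)\vee c)\quad\text{for all }b,c\in A.
\]
By distributivity, $\sim$ is a lattice congruence. By Scott-continuity, it is closed under directed suprema in $A\times A$. So it is a frame congruence. We have $(u(x)\wedge b)\vee c=u((x\wedge w(b))\vee w(c))$, and similarly for $v$, so $u(x)\sim v(x)$. Therefore $q(a)=q(a')$ implies $a\sim a'$, and hence $\varphi(a)=\varphi(a')$.

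As $q$ is surjective, $\varphi=\psi q$ for a unique function $\psi$, namely $\psi=\varphi q_*$, where $q_*$ is the right adjoint of $q$. For a directed family $(c_n)$ we have $\bigvee c_n=q(\bigvee q_*c_n)$. Hence $\psi(\bigvee c_n)=\varphi(\bigvee q_*c_n)=\sup\psi(c_n)$.
\end{proof}

For a dcpo $L$ and a locale $E$, define a locale $[L,E]$ by generators $[h\in b]$, for $h\in L$ and $b\in\Open E$, and by relations saying that $[h\in b]$ is Scott-continuous in $h$ and a frame homomorphism in $b$. There is a natural order-isomorphism
\begin{equation}\label{eq:cot}
\Loc(Z,[L,E])\cong\mathbf{Dcpo}(L,\Loc(Z,E)).
\end{equation}
Let $D$ be a continuous frame, which we regard as a locale through its Scott topology. The examples we need are $\Si^n$ and $\creal^n$, where $\creal=[0,\infty]$. We define
\[
C_{D,E}X=[\Loc(X,D),E].
\]

\begin{lemma}\label{lem:C}
The functor $C_{D,E}$ is cubical.
\end{lemma}
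\begin{proof}
Under \eqref{eq:cot}, $C_{D,E}f$ sends $\varphi$ to $h\mapsto\varphi(h\circ f)$, which is Scott-continuous in $f$. Let $W$ be the locally compact locale with $\Open W=D$. By \citet{Hyland}, the exponential $\Si^W$ is $D$ with its Scott topology, so there is a natural order-isomorphism $\Loc(X,D)\cong\Open(X\times W)$. The functor ${-}\times W$ preserves coreflexive equalizers. By Lemma~\ref{lem:coeq}, $\Loc({-},D)$ sends them to coequalizers of dcpos, and by \eqref{eq:cot}, $[{-},E]$ sends those to equalizers.
\end{proof}

It follows that the assumption on $F$ in Proposition~\ref{prop:ext} cannot be weakened, and that it puts no constraint beyond monotonicity on the restriction of $F$ to cubes.

\begin{theorem}\label{thm:cubical}
Every functor from the full subcategory of cubes to $\Loc$ that is monotonic on maps has a cubical extension, unique up to isomorphism. A locally continuous endofunctor of $\Loc$ is determined by the inclusion of the cubes if and only if it is cubical.
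\end{theorem}
\begin{proof}
Given $F$ on cubes, form the equalizer $\bar F$ of the two transformations
\[
\prod_nC_{\Si^n,F\Si^n}\rightrightarrows\prod_{f\colon\Si^n\to\Si^{n'}}C_{\Si^n,F\Si^{n'}}
\]
that express naturality in $f$. It is cubical by Lemma~\ref{lem:C}. A map $Z\to\bar FX$ is a natural family of Scott-continuous maps $\Loc(X,\Si^n)\to\Loc(Z,F\Si^n)$. If $X$ is a cube, the Yoneda lemma identifies natural families of functions with maps $Z\to FX$. These functions are monotonic and have finite domains, so they are Scott-continuous. Hence $\bar F$ extends $F$.

An isomorphism on cubes between two functors determined by cubes extends to an isomorphism on $\Loc$: extend it and its inverse, and use uniqueness. With Proposition~\ref{prop:ext}, this proves the remaining claims.
\end{proof}

\section{Powerlocales, continuous valuations and previsions}\label{sec:exist}

\subsection{The monads}

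Write $\Lf X=\Loc(X,\creal)$, and recall that $\Open X=\Loc(X,\Si)$. Joins, sums, constants and scalar multiples in $\Lf X$ are induced by those of $\creal$, with $0\cdot\infty=0$. We specify each functor $M$ by describing the maps $Z\to MX$.

For the powerlocales (see \citep{Jo85,Vi89}), these are Scott-continuous maps $\Open X\to\Open Z$, or pairs of them:
\begin{itemize}
\item for $\Q_0$, a map $\Box$ preserving finite meets;
\item for $\Ho_0$, a map $\Diamond$ preserving finite joins;
\item for $\Pl_0$, one of each, with $\Box a\wedge\Diamond b\leq\Diamond(a\wedge b)$ and $\Box(a\vee b)\leq\Box a\vee\Diamond b$.
\end{itemize}
For $\Q$, $\Ho$ and $\Pl$, we also require $\Box0=0$, $\Diamond1=1$, or both, respectively.

Let $\bullet$ be nothing, ``$\leq1$'' or ``$1$''. A \emph{prevision} is a Scott-continuous map $F\colon\Lf X\to\Lf Z$ with $F(ah)=aF(h)$ for all rational $a\geq0$, hence for all real $a\geq0$. We require $F(1+h)\leq1+F(h)$ if $\bullet$ is ``$\leq1$'', and equality if $\bullet$ is ``$1$''. The maps $Z\to MX$ are:
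\begin{itemize}
\item for $\Prev{DP}$, $\Prev{AP}$, $\Prev{P}$, the previsions that are superlinear ($F(h+h')\geq F(h)+F(h')$), sublinear ($\leq$), linear ($=$), respectively;
\item for $\Prev{ADP}$, the \emph{forks}, that is, the pairs of a superlinear $F^-$ and a sublinear $F^+$ with $F^-(h+h')\leq F^-(h)+F^+(h')\leq F^+(h+h')$;
\item for $\Pinf$, as for $\Prev{DP}$, but with $F(ah)=aF(h)$ required only for $a>0$.
\end{itemize}

\begin{proposition}\label{prop:monads}
Each of these descriptions defines a cubical monad on $\Loc$.
\end{proposition}
\begin{proof}
Let $D$ be $\Si$ or $\creal$, as appropriate. Write each inequality $x\leq y$ as $x\vee y=y$. A condition with $n$ variables in $\Loc(X,D)$ then equates two Scott-continuous maps $\Loc(X,D^n)\to\Loc(Z,D)$, naturally in $X$ and $Z$. So $M$ exists as the joint equalizer of countably many pairs of natural transformations from $C_{D,D}$, or from its square, to functors $C_{D^n,D}$. It is cubical by Lemma~\ref{lem:C}.

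The conditions are satisfied by $h\mapsto h\circ f$ for each $f\colon Z\to X$, taken twice in the case of pairs. They are also preserved by componentwise composition. For the mixed conditions on forks, this is the computation
\begin{align*}
G^-F^-(h+h')&\leq G^-(F^-h+F^+h')\leq G^-F^-h+G^+F^+h'\\
&\leq G^+(F^-h+F^+h')\leq G^+F^+(h+h'),
\end{align*}
and every other condition is likewise obtained by applying it twice. We get a category whose objects are the locales, and a functor from $\Loc$ into it with right adjoint $M$. Hence $M$ is a monad.
\end{proof}

The identity of $MX$ corresponds to a family of maps $\ev_h\colon MX\to D$, or to two such families. Componentwise, the monad structure is
\begin{equation}\label{eq:ev}
\ev_h\circ Mf=\ev_{h\circ f},\qquad\ev_h\circ\eta=h,\qquad\ev_h\circ\mu=\ev_{\ev_h}.
\end{equation}
For powerlocales, we write $\Box a$ and $\Diamond a$ for the opens $\ev_a$. For $h\in\Lf X$, we write $\{h>q\}$ for $h^*(]q,\infty])$, and $[h>q]$ for $\{\ev_h>q\}$.

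Our test objects form the category $\SC$ of second countable stably compact spaces and continuous maps. It contains the cubes and $\creal$.

\begin{proposition}\label{prop:agree}
All these monads restrict to $\SC$. There, $\Q$, $\Ho$, $\Pl$, $\Prev{DP}$, $\Prev{AP}$, $\Prev{P}$ and $\Prev{ADP}$ are the monads on spaces used in \citep{GL25}. The subscript $0$ adds the empty set, and $\Pinf$ adds the constant functional $\infty$.
\end{proposition}
\begin{proof}
Let $X\in\SC$. We first show that $MX$ is spatial. For $D$ and $E$ finite powers of $\Si$ or $\creal$, the lattice $L=\Loc(X,D)\cong\Open(X\times W)$ is continuous and has a countable basis $B$. Scott-continuous maps from $L$ to the complete lattice $\Loc(Z,E)$ correspond to functions $\varphi$ on $B$ such that $\varphi(b)=\sup\{\varphi(b')\mid b'\in B,\ b'\ll b\}$. So $[L,E]$ is the joint equalizer of countably many pairs of maps $E^B\to E$. The locale $E$ is countably presented, and countably presented locales are closed under countable limits. Hence $MX$ is countably presented. Such locales are spatial \citep{Heckmann}, and second countable.

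Next we identify the points, by taking $Z=1$; the topology is the initial one for the maps $\ev_h$. For previsions and forks we obtain the usual spaces by definition. A point of $\Pinf X$ satisfies $F(0)=2F(0)$, so either $F(0)=0$ or $F$ is constantly $\infty$. The points of $\Ho_0X$ are the closed sets. Those of $\Q_0X$ are the compact saturated sets, by the Hofmann--Mislove theorem.

A point of $\Pl_0X$ is thus a pair $(Q,C)$ satisfying the two mixed conditions. Let $L=Q\cap C$. By the second condition with $b=X\setminus C$, every open set containing $L$ contains $Q$, so $Q={\uparrow}L$. Let $K$ be a compact saturated neighborhood of a point of $C$. By the first condition, $C\cap K\cap K'\neq\emptyset$ for every compact saturated neighborhood $K'$ of $Q$. These sets are filtered and closed in the compact patch topology, so their intersection $K\cap L$ is non-empty. Hence $C=cl(L)$. Conversely, if $L$ is the intersection of a compact saturated set and a closed set, then $({\uparrow}L,cl(L))$ satisfies both conditions, and $L={\uparrow}L\cap cl(L)$. So the points are the lenses and the empty set. The formulae \eqref{eq:ev} are those of the monads on spaces.

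Finally, $\Q X$, $\Ho X$ and $\Pl X$ are stably compact \citep{Lawson,GL10}, and so is $\Prev{P}X$ \citep{AMJK,Plotkin}. The spaces $\Prev{DP}X$, $\Prev{AP}X$ and $\Prev{ADP}X$ are retracts of hyperspaces of $\Prev{P}X$ \citep{GL17,GL25}, hence are stably compact. The remaining spaces are obtained by adding a bottom element, an isolated top element or an isolated point, which preserves stable compactness.
\end{proof}

\begin{remark}\label{rem:val}
The valuation locale $\Val_\bullet X$ of \citet{Vi11} classifies the Scott-continuous maps $\nu\colon\Open X\to\Lf Z$ with $\nu(0)=0$ and $\nu(a)+\nu(b)=\nu(a\vee b)+\nu(a\wedge b)$, and with $\nu(1)\leq1$ or $\nu(1)=1$ as $\bullet$ dictates. The same arguments, with $C_{\Si^n,\creal}$, show that $\Val_\bullet$ is cubical and is the usual functor on $\SC$. There, integration is a natural isomorphism $\Val_\bullet\cong\Prev{P}$ \citep[Satz~4.16]{Tix}. By Proposition~\ref{prop:ext} it extends to all locales, which is Vickers' form of the Riesz theorem. From now on, $T$ denotes the monad $\Val_\bullet\cong\Prev{P}$.
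\end{remark}

\subsection{The distributing retractions}

Here is what we use from \citep[Sections~3--5]{GL25}, restricted to $\SC$, whose objects are locally compact and hence $\mathtt{AP}_\bullet$-friendly. The following are distributing retractions of $ST$ onto $U$.
\[
\begin{array}{ll|ll}
S&U&r(K)(h)&s\\ \hline
\Q&\Prev{DP}&\min_{G\in K}G(h)&F\mapsto\{G\in TX\mid F\leq G\}\\
\Ho&\Prev{AP}&\sup_{G\in K}G(h)&F\mapsto\{G\in TX\mid G\leq F\}\\
\Pl&\Prev{ADP}&\text{the pair of both}&(F^-,F^+)\mapsto\{G\in TX\mid F^-\leq G\leq F^+\}
\end{array}
\]
We have $r=\mu^U\circ ij$, where the monad morphism $i$ is given by minima and suprema, and $j$ is the inclusion (the diagonal, for forks). In the first row, the image of $s$ consists of the convex elements. In the last row, the upward closure of $s(F^-,F^+)$ is $s(F^-)$, and its closure is $s(F^+)$.

\begin{theorem}\label{thm:exist}
On the category of all locales, there is a weak distributive law of $S$ over $\Val_\bullet$ with combined monad $U$ when $(S,U)$ is any of
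\[
(\Q,\Prev{DP}),\qquad(\Ho,\Prev{AP}),\qquad(\Pl,\Prev{ADP}),\qquad(\Q_0,\Pinf),
\]
and also when it is $(\Ho_0,\Prev{AP})$ and $\bullet$ is not ``$1$''.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:transfer} and Propositions~\ref{prop:monads} and~\ref{prop:agree}, we only need a distributing retraction on $\SC$. The first three cases are in the table above.

For $\Ho_0$, extend $i$ by mapping $\emptyset$ to the zero prevision, which is allowed when $\bullet$ is not ``$1$''. The formula $i(C)(h)=\sup_Ch$ still holds and still defines a monad morphism. Keep $j$, and follow $s$ by the inclusion $\Ho T\to\Ho_0T$. Since $\Ho$ is a submonad of $\Ho_0$, the new $s$ is a section of $\mu^U\circ ij$, and the new $\eta^ST$ and $k\circ sU$ are the old ones followed by the same inclusion. Lemma~\ref{lem:ijs} applies.

For $\Q_0$, extend $i$ by $i(\emptyset)=\infty$ and $s$ by $s(\infty)=\emptyset$. In both cases an isolated top element is sent to an isolated top element, so $i$ and $s$ remain continuous and natural. With $\min\emptyset=\infty$, the formulae of the first row still hold. It follows that $i$ is a monad morphism, that $s$ is a section of $\mu^U\circ ij$, and that $s\circ j=\eta^ST$. For $\mathcal F\in UUX$,
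\[
k(s(\mathcal F))=\{G\in TX\mid\exists\mathcal G\in s(\mathcal F),\ \forall h\in\Lf X,\ G(h)\geq\mathcal G(\ev_h)\}.
\]
This element of $\Q_0TX$ is convex, because $s(\mathcal F)$ is. Whether it is empty or not, it is in the image of $s$. Lemma~\ref{lem:ijs} applies again.
\end{proof}

The extensions have the expected descriptions. For maps $y\colon Z\to Y$ and $K\colon Z\to SY$, write $y\in K$ if
\[
K^*(\Box b)\leq y^*(b)\leq K^*(\Diamond b)\quad\text{for every }b\in\Open Y.
\]
Here and below, only the left inequality is kept in the Smyth cases, and only the right one in the Hoare cases.

\begin{proposition}\label{prop:formula}
Let $X$ be any locale. On the superlinear component of $UX$ we have $r^*[h>q]=\Box[h>q]$, and on the sublinear component $r^*[h>q]=\Diamond[h>q]$. For all $F\colon Z\to UX$ and $G\colon Z\to TX$, we have $G\in s\circ F$ if and only if $F^-\leq G\leq F^+$.
\end{proposition}
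\begin{proof}
By naturality along $h\colon X\to\creal$, the first claim reduces to $X=\creal$ and $h=\id$, where it is read off the table.

In the Hoare cases, $G\in s\circ F$ means $\eta^S\circ G\leq s\circ F$, that is, $s\circ j\circ G\leq s\circ F$. As $s$ has a retraction, this is equivalent to $j\circ G\leq F$. The Smyth cases are the same with the inequalities reversed. In the Plotkin case, $s$ commutes with the projections of $\Pl$ to $\Q$ and $\Ho$ and those of $\Prev{ADP}$ to $\Prev{DP}$ and $\Prev{AP}$. Indeed, this holds on $\SC$, hence on $\Loc$ by Proposition~\ref{prop:ext}. So this case follows from the other two.
\end{proof}

Taking points, we see for example that the space of sublinear previsions on \emph{any} topological space $X$ is a retract of the space of non-empty closed sublocales of the valuation locale of $X$.

\section{There are no other weak distributive laws}\label{sec:unique}

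We start with finite sets. The idea of making many copies of each point comes from \citet{GHNSW}, who use it to prove uniqueness of laws between accessible set functors and the full powerset monad. Here finitely many copies and a passage to the limit are enough, and neither (W2) nor (W3) is needed.

\begin{lemma}\label{lem:finite}
Let $S$ be $\Pl$ or $\Pl_0$. Let $\lambda_X\colon TSX\to STX$ be natural in finite discrete spaces $X$, and satisfy (W1). Let $\xi=\sum_{y\in Y}a_y\delta_{K_y}\in TSX$, where $Y$ is finite, $0\leq a_y<\infty$, and $\emptyset\neq K_y\subseteq X$. Then
\[
\lambda_X(\xi)=\Bigl\{\sum_{y\in Y}a_y\nu_y\Bigm|\text{each $\nu_y$ is a probability distribution on }K_y\Bigr\}.
\]
\end{lemma}
\begin{proof}
Let $m=\sum a_y$. On a finite discrete space, the valuations of total mass $m$ form a simplex with its usual topology. A lens $L$ contained in this simplex is compact, hence closed in the simplex. For a map $g$ of finite sets, $STg(L)={\uparrow}Tg[L]\cap cl(Tg[L])$ contains $Tg[L]$ for every $L$. It is equal to $Tg[L]$ when $L$ lies in the simplex, since a valuation of mass at most $m$ that is above one of mass $m$ is equal to it.

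Fix $N\geq1$. Let $W=\{(y,x,n)\mid y\in Y,\ x\in K_y,\ 1\leq n\leq N\}$, let $f\colon W\to Y$ be the projection, and let $L=\lambda_W(\sum a_y\delta_{f^{-1}(y)})$. By naturality and (W1), $STf(L)=\{\sum a_y\delta_y\}$. So $L$ is non-empty, and each $\nu\in L$ gives mass $a_y$ to $f^{-1}(y)$. By naturality again,
\begin{equation}\label{eq:g}
\lambda_X(\xi)=Tg[L]\quad\text{whenever $g\colon W\to X$ satisfies $g[f^{-1}(y)]=K_y$ for all $y$.}
\end{equation}
Taking $g(y,x,n)=x$ proves the inclusion from left to right.

Choose points $x_y\in K_y$ and $\nu\in L$. For some $n_0$, the layer $n=n_0$ has $\nu$-mass at most $m/N$. Let $g(y,x,n)$ be $x$ if $n=n_0$, and $x_y$ otherwise. By \eqref{eq:g}, $Tg(\nu)$ is in $\lambda_X(\xi)$. It differs from $\sum a_y\delta_{x_y}$ by at most $m/N$ in each coordinate. As $N$ is arbitrary and $\lambda_X(\xi)$ is closed in the simplex, $\sum a_y\delta_{x_y}\in\lambda_X(\xi)$.

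The sets $K_y$ were not required to be distinct. Given distributions $\nu_y$, we may therefore index $\xi$ by the pairs $(y,x)$ with $x\in K_y$, using the weight $a_y\nu_y(\{x\})$, the set $K_y$ and the chosen point $x$. This gives $\sum a_y\nu_y\in\lambda_X(\xi)$.
\end{proof}

\begin{theorem}\label{thm:unique}
In the fourteen cases of Theorem~\ref{thm:exist}, the weak distributive law is the only natural transformation $TS\to ST$ on $\Loc$ that satisfies (W1). There is no weak distributive law of $\Ho_0$ over $\Val_1$, and none of $\Pl_0$ over $\Val$, $\Val_{\leq1}$ or $\Val_1$.
\end{theorem}
\begin{proof}
Let $\lambda$ be natural and satisfy (W1). By Proposition~\ref{prop:ext}, it is determined by its components at cubes, so we may work in $\SC$.

\emph{Hoare and Smyth cases.} We use the adjointness argument familiar from distributive laws for lax idempotent monads (see \citep{MRW}). For $\Ho$ and $\Ho_0$ we have $S\eta^S\leq\eta^SS$. Let $t=ST\eta^S$ and $\ell=\mu^ST\circ S\lambda$. By (W1), $\ell\circ t=\id$, and
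\begin{equation}\label{eq:kz}
t\circ\lambda=\lambda S\circ TS\eta^S\leq\lambda S\circ T\eta^SS=\eta^STS.
\end{equation}
Hence $t\circ\ell=\mu^STS\circ S(t\circ\lambda)\leq\id$. So $\ell$ is the right adjoint of $t$, which determines $\lambda=\ell\circ\eta^STS$. For $\Q$ and $\Q_0$, reverse the inequalities.

\emph{The case of $\Pl$.} Let $X$ be a cube, and $|X|$ be its set of points with the discrete topology. The map $\Pl|X|\to\Pl X$ is surjective. So naturality and Lemma~\ref{lem:finite} determine $\lambda_X$ on finite linear combinations of Dirac valuations. Every element of $T\Pl X$ is a directed supremum of those, since $\Pl X$ is a finite poset \citep{Jones}, and continuous maps between sober spaces preserve directed suprema.

\emph{No law of $\Ho_0$ over $\Val_1$.} Let $1=\{*\}$. Then $T\Ho_01$ is $[0,1]$ with the Scott topology, and its top element is $\delta_{\{*\}}$. By \eqref{eq:kz}, if $\lambda_1(\xi)\neq\emptyset$ then $\delta_{\{*\}}\leq\xi$. With (W1), this shows that the inverse image under $\lambda_1$ of the open set of non-empty closed sets is the top element alone. That set is not open.

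\emph{No law of $\Pl_0$ over $\Val_1$.} The space $T\Pl_01$ is a segment and $\Pl_0T1$ is discrete, so $\lambda_1$ is constant. By (W1), its value is $\{\delta_*\}$. But $T\emptyset=\emptyset$, so $\lambda_\emptyset(\delta_\emptyset)=\emptyset$, and naturality along $\emptyset\to1$ gives $\lambda_1(\delta_\emptyset)=\emptyset$, a contradiction.

\emph{No law of $\Pl_0$ over $\Val$ or $\Val_{\leq1}$.} Now $T\emptyset=\{0\}$. The space $T\Pl_0\emptyset$ is connected and $\Pl_0T\emptyset$ is discrete, so $\lambda_\emptyset$ is constant, with value $\{0\}$ by (W1). By naturality, $\lambda_1(\delta_\emptyset)=\{0\}$. Let $X=\Pl_01=\{\emptyset,\{*\}\}$, and evaluate (W2) at $\delta_X\in T\Pl_0\Pl_01$. The left-hand side is $\lambda_1(\delta_{\{*\}})=\{\delta_*\}$. By Lemma~\ref{lem:finite}, $\delta_\emptyset\in\lambda_X(\delta_X)$, so the right-hand side includes $\lambda_1(\delta_\emptyset)=\{0\}$. Hence (W2) fails.
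\end{proof}

\section{Back to spaces: the Vietoris and Radon monads}\label{sec:spaces}

Let $\pt Y$ be the space of points of a locale $Y$. Each monad $M$ on $\Loc$ induces a monad $M^\circ X=\pt MX$ on sober spaces. Every map from a sober space to $MX$ factors uniquely through the canonical map $\iota_M\colon M^\circ X\to MX$.

\begin{proposition}\label{prop:descent}
Let $(r,s)$ be a distributing retraction of $ST$ onto $U$ on $\Loc$. Let $\mathbf B$ be a full subcategory of sober spaces closed under $S^\circ$, $T^\circ$ and $U^\circ$. Assume that $\pt S\iota_T\colon S^\circ T^\circ X\to\pt STX$ is a homeomorphism for each $X\in\mathbf B$. Then $\pt r$ and $\pt s$ form a distributing retraction of $S^\circ T^\circ$ onto $U^\circ$ on $\mathbf B$.
\end{proposition}
\begin{proof}
For a word $W$ in $S,T,U$, let $W^\circ$ be the same word in $S^\circ,T^\circ,U^\circ$, and let $\iota_W\colon W^\circ X\to WX$ be the horizontal composite of the maps $\iota$. Say that $\alpha^\circ$ \emph{lifts} $\alpha\colon W_1\to W_2$ if $\iota_{W_2}\circ\alpha^\circ=\alpha\circ\iota_{W_1}$. By naturality, lifts are stable under both compositions. The units and multiplications lift, by definition of the induced monads.

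By assumption, $\iota_{ST}$ identifies $S^\circ T^\circ X$ with $\pt STX$. So every natural transformation with codomain $ST$ or $U$ has a unique lift. Therefore $r$ and $s$ lift, and their lifts inherit the equation $r\circ s=\id$ and the axioms.
\end{proof}

The assumption holds when $TX$ is spatial. For the Plotkin monad, regularity will do instead. In a frame, $c\prec a$ means $\neg c\vee a=1$, where $\neg c$ is the pseudocomplement. A locale is \emph{regular} if every open $a$ is the supremum of the directed family of opens $c\prec a$. Its points then form a regular Hausdorff space. Write $\mathsf V_*X$ for the space of non-empty compact subsets of a Hausdorff space $X$, with the Vietoris topology.

\begin{lemma}\label{lem:reg}
Let $Y$ be a regular locale. Then $\pt\Pl Y\cong\mathsf V_*(\pt Y)$, naturally in $Y$, and the locale $\Val_1Y$ is regular.
\end{lemma}
\begin{proof}
Every non-empty compact subset of $\pt Y$ defines a point of $\Pl Y$. Conversely, let $(\Box,\Diamond)$ be a point. By the Hofmann--Mislove theorem for frames \citep[Theorem~8.2.5]{Vi89}, there is a unique compact $Q\subseteq\pt Y$ such that $\Box a=1$ exactly when all points of $Q$ lie in $a$. It is non-empty because $\Box0=0$.

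If a point $y\in Q$ lies in $b$, then it lies in some $c\prec b$. So $\Box\neg c=0$, and $1=\Box(\neg c\vee b)\leq\Diamond b$. If no point of $Q$ lies in $b$, then for each $c\prec b$ we have $\Box\neg c=1$, so $\Diamond c\leq\Diamond(\neg c\wedge c)=0$; hence $\Diamond b=0$. Thus $(\Box,\Diamond)$ is the point defined by $Q$. This bijection is natural and identifies the subbasic opens.

For the second claim, we use the inequalities
\[
\{h>p\}\wedge\{h'>p'\}\leq\{h+h'>p+p'\}\leq\{h>p\}\vee\{h'>p'\},
\]
which are inverse images of inclusions between opens of $\creal^2$. The frame of $\Val_1Y$ is generated by the opens $[a>q]$, and $[a>q]$ is the supremum of the $[c>p]$ with $c\prec a$ and $q<p\leq1$. By modularity, $\ev_c+\ev_{\neg c}\leq1\leq\ev_a+\ev_{\neg c}$. Letting $w=[\neg c>1-p]$, we obtain $[c>p]\wedge w=0$ and $[a>q]\vee w=1$. Hence $[c>p]\prec[a>q]$. The opens $a$ that are suprema of opens $c\prec a$ form a subframe, so $\Val_1Y$ is regular.
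\end{proof}

Let $\Reg$ be the category of regular Hausdorff spaces. It contains all metrizable spaces and the category $\KHaus$ of compact Hausdorff spaces. In the last two statements, $\Val_1$ and $\mathbb P^1_{\mathtt{ADP}}$ denote the monads on spaces.

\begin{theorem}\label{thm:reg}
On $\Reg$, the formula
\[
\lambda_X(\xi)=\{\nu\in\Val_1X\mid\xi(\Box a)\leq\nu(a)\leq\xi(\Diamond a)\text{ for every open $a$}\}
\]
defines a weak distributive law of $\mathsf V_*$ over $\Val_1$, whose combined monad is the monad $\mathbb P^1_{\mathtt{ADP}}$ of normalized forks. On any full subcategory of $\Reg$ containing the finite discrete spaces, it is the only natural transformation $\Val_1\mathsf V_*\to\mathsf V_*\Val_1$ satisfying (W1).
\end{theorem}
\begin{proof}
Take $S=\Pl$ and $\bullet$ equal to ``$1$'' in Theorem~\ref{thm:exist}, and let $X\in\Reg$. By Lemma~\ref{lem:reg}, the locale $TX$ is regular, so $T^\circ X\in\Reg$. Also $S^\circ X=\mathsf V_*X$, which is in $\Reg$ \citep{Michael}. Applied to $\iota_T\colon T^\circ X\to TX$, the lemma shows that $\pt S\iota_T$ is a homeomorphism. The space $U^\circ X$ is a retract of $\pt STX$, hence is in $\Reg$.

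Proposition~\ref{prop:descent} and Theorem~\ref{thm:GL} give a presentation of $U^\circ$. By Proposition~\ref{prop:formula} and the equality $\lambda=s\circ\mu^U\circ ji$, we have $\nu\in\lambda_X(\xi)$ if and only if
\[
\int\min_Kh\,d\xi(K)\leq\int h\,d\nu\leq\int\sup_Kh\,d\xi(K)\quad\text{for every }h\in\Lf X.
\]
Characteristic functions give the stated inequalities. The converse follows from Choquet's formula $\int h\,d\nu=\int_0^\infty\nu\{h>q\}\,dq$.

For uniqueness, Lemma~\ref{lem:finite} and naturality determine $\lambda_X$ on the finite convex combinations $\sum a_y\delta_{K_y}$ with every $K_y$ finite. The codomain is Hausdorff, so it suffices to show that these are dense. Let $\xi\in\bigcap_{l=1}^n[\mathcal U_l>q_l]$. The opens $\mathcal U_l$ define a map $\mathsf V_*X\to\Si^n$, and the image of $\xi$ is a convex combination $\sum_Ia_I\delta_I$, where $I\subseteq\{1,\ldots,n\}$. If $a_I>0$, then $\bigcap_{l\in I}\mathcal U_l$ has positive $\xi$-measure. It is therefore non-empty, and contains a finite set $K_I$, because finite sets are dense in $\mathsf V_*X$. The valuation $\sum_{a_I>0}a_I\delta_{K_I}$ gives each $\mathcal U_l$ at least the mass $\xi(\mathcal U_l)$, so it lies in the given neighborhood.
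\end{proof}

On $\KHaus$, the Radon monad $\mathsf R$ is isomorphic to $\Val_1$ \citep{AMJK,GL25}. Let $\mathsf V$ be the Vietoris monad with the empty set.

\begin{corollary}
On $\KHaus$, there is exactly one weak distributive law of $\mathsf V_*$ over $\mathsf R$, and there is none of $\mathsf V$ over $\mathsf R$, monotone or not.
\end{corollary}
\begin{proof}
The category $\KHaus$ is closed under $\mathsf V_*$ and $\mathsf R$, so the first claim follows from Theorem~\ref{thm:reg}. For the second, the argument for $\Pl_0$ and $\Val_1$ in Theorem~\ref{thm:unique} involves only compact Hausdorff spaces, and applies unchanged.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Alvarez-Manilla et~al.(2004)]{AMJK}
M.~Alvarez-Manilla, A.~Jung and K.~Keimel. The probabilistic powerdomain for stably compact spaces. \emph{Theoret. Comput. Sci.} 328 (2004), 221--244.

\bibitem[Aristote(2025)]{Aristote}
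Q.~Aristote. Monotone weak distributive laws over the lifted powerset monad in categories of algebras. \emph{STACS 2025}; extended version arXiv:2507.13058.

\bibitem[Beck(1969)]{Beck}
J.~Beck. Distributive laws. In \emph{Seminar on Triples and Categorical Homology Theory}, Lecture Notes in Math. 80, Springer, 1969, 119--140.

\bibitem[B\"ohm(2010)]{Bohm}
G.~B\"ohm. The weak theory of monads. \emph{Adv. Math.} 225 (2010), 1--32.

\bibitem[B\"ohm and G\'omez-Torrecillas(2011)]{BGT}
G.~B\"ohm and J.~G\'omez-Torrecillas. Bilinear factorization of algebras. arXiv:1108.5957, 2011.

\bibitem[Garner(2020)]{Garner}
R.~Garner. The Vietoris monad and weak distributive laws. \emph{Appl. Categ. Structures} 28 (2020), 339--354.

\bibitem[Goncharov et~al.(2026)]{GHNSW}
S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder and P.~Wild. The only distributive law over the powerset monad is the one you know. arXiv:2602.13144, 2026.

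\bibitem[Goubault-Larrecq(2010)]{GL10}
J.~Goubault-Larrecq. De Groot duality and models of choice: angels, demons and nature. \emph{Math. Structures Comput. Sci.} 20 (2010), 169--237.

\bibitem[Goubault-Larrecq(2017)]{GL17}
J.~Goubault-Larrecq. Isomorphism theorems between models of mixed choice. \emph{Math. Structures Comput. Sci.} 27 (2017), 1032--1067, with errata in the same journal.

\bibitem[Goubault-Larrecq(2024)]{GL24}
J.~Goubault-Larrecq. Weak distributive laws between monads of continuous valuations and of non-deterministic choice. arXiv:2408.15977, 2024.

\bibitem[Goubault-Larrecq(2025)]{GL25}
J.~Goubault-Larrecq. Distributing retractions, weak distributive laws and applications to monads of hyperspaces, continuous valuations and measures. arXiv:2507.18418, 2025.

\bibitem[Goubault-Larrecq(2026)]{GL26}
J.~Goubault-Larrecq. Just previsions. arXiv:2605.10173, 2026.

\bibitem[Goy and Petri\c san(2020)]{GP}
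A.~Goy and D.~Petri\c san. Combining probabilistic and non-deterministic choice via weak distributive laws. \emph{LICS 2020}, 454--464.

\bibitem[Heckmann(2015)]{Heckmann}
R.~Heckmann. Spatiality of countably presentable locales (proved with the Baire category theorem). \emph{Math. Structures Comput. Sci.} 25 (2015), 1607--1625.

\bibitem[Hyland(1981)]{Hyland}
J.~M.~E. Hyland. Function spaces in the category of locales. In \emph{Continuous Lattices}, Lecture Notes in Math. 871, Springer, 1981, 264--281.

\bibitem[Johnstone(1982)]{Stone}
P.~T. Johnstone. \emph{Stone Spaces}. Cambridge University Press, 1982.

\bibitem[Johnstone(1985)]{Jo85}
P.~T. Johnstone. Vietoris locales and localic semilattices. In \emph{Continuous Lattices and Their Applications}, Dekker, 1985, 155--180.

\bibitem[Jones(1990)]{Jones}
C.~Jones. \emph{Probabilistic Non-Determinism}. PhD thesis, University of Edinburgh, 1990.

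\bibitem[Lawson(2011)]{Lawson}
J.~D. Lawson. Stably compact spaces. \emph{Math. Structures Comput. Sci.} 21 (2011), 125--169.

\bibitem[Marmolejo et~al.(2002)]{MRW}
F.~Marmolejo, R.~Rosebrugh and R.~J. Wood. A basic distributive law. \emph{J. Pure Appl. Algebra} 168 (2002), 209--226.

\bibitem[Michael(1951)]{Michael}
E.~Michael. Topologies on spaces of subsets. \emph{Trans. Amer. Math. Soc.} 71 (1951), 152--182.

\bibitem[Plotkin(2006)]{Plotkin}
G.~D. Plotkin. A domain-theoretic Banach--Alaoglu theorem. \emph{Math. Structures Comput. Sci.} 16 (2006), 299--311.

\bibitem[Smyth and Plotkin(1982)]{SP}
M.~B. Smyth and G.~D. Plotkin. The category-theoretic solution of recursive domain equations. \emph{SIAM J. Comput.} 11 (1982), 761--783.

\bibitem[Tix(1995)]{Tix}
R.~Tix. \emph{Stetige Bewertungen auf topologischen R\"aumen}. Diplomarbeit, TH Darmstadt, 1995.

\bibitem[Vickers(1989)]{Vi89}
S.~Vickers. \emph{Topology via Logic}. Cambridge University Press, 1989.

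\bibitem[Vickers(2011)]{Vi11}
S.~Vickers. A monad of valuation locales. Preprint, University of Birmingham, 2011.

\bibitem[Vickers and Townsend(2004)]{VT}
S.~Vickers and C.~Townsend. A universal characterization of the double powerlocale. \emph{Theoret. Comput. Sci.} 316 (2004), 297--321.

\end{thebibliography}
\end{document}
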